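\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Density Spectra from a Family of Octahedral Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton proved that the ratios of volume to crossing number of hyperbolic links are dense in $[0,v_8]$, where $v_8$ is the volume of the regular ideal octahedron. We give an elementary proof by exhibiting, for all $p\ge2$ and $q\ge1$, a hyperbolic link with volume exactly $2q(p-1)v_8$ and crossing number exactly $p(2q+p+1)$. Sublinks of these links lead to a direct proof of the companion theorem on determinant densities.
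\end{abstract}

\maketitle

\section{Introduction}

One way to compare the geometry of a link with its diagrams is to measure how much volume it has per crossing. Champanerkar, Kofman, and Purcell \cite{qdensity,CKP} studied this ratio and asked which numbers arise as its limits.

\begin{definition}
A hyperbolic link $K\subset S^3$ with crossing number $c(K)$ has \textit{volume density} $d_{\vol}(K)=\vol(K)/c(K)$. We write $\mathcal C_{\vol}$ for the set of all volume densities and $\Spec_{\vol}$ for its set of limit points.
\end{definition}

Let $v_8\approx3.66386$ be the volume of the regular ideal octahedron. By a bound of D.~Thurston, no volume density exceeds $v_8$. Sequences of links whose densities tend to $v_8$ are called \textit{geometrically maximal}, and their existence was proved in \cite{CKP}, following ideas of Agol. Burton \cite{Burton} then determined the whole spectrum. Our purpose is to give a simpler proof of his result, which reappears below as Theorem \ref{thm:vol}.

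\begin{theorem}[Burton]\label{thm:introvol}
The closure of $\mathcal C_{\vol}$ and the set $\Spec_{\vol}$ are both equal to $[0,v_8]$.
\end{theorem}

Burton's proof mixes weaving tangles with pretzel tangles. The shortest earlier proof that we know is that of Adams, Calderon, Jiang, Kastner, Kehne, Mayer, and Smith \cite[Theorem 2.1]{ACJ}, who insert one long twist region into a large weave. Both proofs rest on three substantial results:
\begin{enumerate}
\item the geometric maximality of weaves, proved in \cite{CKP} using the Agol--Storm--Thurston inequality and rigidity of circle patterns, and for weaving knots in \cite{CKP2} using angle structures;
\item the Futer--Kalfagianni--Purcell estimate for the loss of volume under Dehn filling \cite{FKP};
\item the minimality of reduced alternating or adequate diagrams, proved using link polynomials.
\end{enumerate}
We use none of these. Instead we write down links $L(p,q)$ with
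\[
\vol(L(p,q))=2q(p-1)v_8,\qquad c(L(p,q))=p(2q+p+1).
\]
The first formula comes from cutting the complement into regular ideal octahedra, and the second from linking numbers. These formulas give every point of the spectrum, including $v_8$. D.~Thurston's bound is quoted, as in the earlier proofs, only to exclude points above $v_8$.

Several ideas in the construction are borrowed. The diagrams are modeled on the square weave, whose octahedral geometry is described in \cite{CKP}. Cyclic covers about an added axis are used in \cite{qdensity,CKP2}, and twisting is used to lower density in \cite{ACJ,Burton}. Our building block of two octahedra is that of Costantino and D.~Thurston \cite{CT}, and gluing along thrice-punctured spheres goes back to Adams \cite{Adams}. Our contribution is a choice of links for which volume and crossing number are both visible, so that nothing has to be estimated.

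The \textit{determinant density} of a nontrivial link $K$ with $\det(K)\ne0$ is $d_{\det}(K)=2\pi\log\det(K)/c(K)$. As in \cite{Burton}, the link need not be hyperbolic, and $\Spec_{\det}$ is the set of limit points of these numbers. We also reprove the following result (see Theorem \ref{thm:det}), again without assuming the case of the endpoint $v_8$.

\begin{theorem}[Burton]\label{thm:introdet}
Every point of $[0,v_8]$ lies in $\Spec_{\det}$.
\end{theorem}

\begin{corollary}
$\Spec_{\vol}\cap\Spec_{\det}=[0,v_8]$.
\end{corollary}

The heavier tools in \cite{ACJ} give more than Burton's theorems, namely sequences of knots along which both densities have the same prescribed limit. Our links have many components, and we do not reprove that refinement.

\section{Background}

\subsection{Two Bounds on Crossing Number}

The first bound is due to D.~Thurston. A published proof, with an improvement, is in \cite[Section 5]{AdamsBound}.

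\begin{theorem}\label{thm:upper}
Every hyperbolic link $K$ satisfies $\vol(K)\le v_8\,c(K)$.
\end{theorem}

The second is immediate. In any diagram, the linking number of two components is half the signed count of the crossings between them. Hence a link $K$ with components $K_1,\dots,K_n$ satisfies
\begin{equation}\label{eqn:lk}
c(K)\ge 2\sum_{i<j}|\lk(K_i,K_j)|.
\end{equation}

\subsection{Octahedral Blocks}

Let $Q$ be the square $[-1,1]^2$ with its four corners removed, and let $\alpha=[-1,1]\times\{0\}$ and $\beta=\{0\}\times[-1,1]$ be its midlines. Put $S^1=\R/2\Z$. A \textit{lift} of an arc in $Q$ is the graph, in $S^1\times Q$, of a continuous map from the arc to $S^1$.

\begin{definition}
A \textit{block} is the complement in $S^1\times Q$ of a lift of $\alpha$ and a disjoint lift of $\beta$.
\end{definition}

The boundary of a block consists of four thrice-punctured spheres, one over each side of $Q$. The next lemma is the construction of \cite{CT} in different coordinates; see \cite{PPR} for a similar use of octahedra in circle bundles. We include a proof.

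\begin{lemma}\label{lem:block}
Let $M$ be obtained from $n$ blocks by gluing their boundary components in pairs, using arbitrary homeomorphisms. Then $M$ has a complete hyperbolic metric of volume $2nv_8$.
\end{lemma}

\begin{proof}
Consider one block, with lifts given by functions $a(u)$ and $b(v)$. Disjointness means that $a(0)\ne b(0)$. The homeomorphism
\[
(\theta,u,v)\mapsto\bigl(\theta-a(u)+a(0)-b(v)+b(0),\,u,\,v\bigr)
\]
carries the lifts to $\{a(0)\}\times\alpha$ and $\{b(0)\}\times\beta$. Cutting at these two levels shows that the block is the double of
\[
O=([0,1]\times Q)\setminus\bigl((\{0\}\times\alpha)\cup(\{1\}\times\beta)\bigr)
\]
along its bottom and top.

Now $O$ is a cube with six disjoint arcs deleted from its boundary: the four vertical edges, $\alpha$ on the bottom, and $\beta$ on the top. Shrink each arc to an ideal vertex. The four walls, the two halves of the bottom, and the two halves of the top become eight ideal triangles. The vertices of each triangle are two adjacent vertical edges and one of $\alpha,\beta$, and each such triple occurs once. Thus $O$ is an ideal octahedron, in which every edge separates a wall from a horizontal face.

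Make $O$ regular, so that its dihedral angles are $\pi/2$. Its double along the horizontal faces then has volume $2v_8$ and totally geodesic boundary. Each boundary component is the double of an ideal triangle.

Up to isotopy, a homeomorphism between thrice-punctured spheres is determined by its effect on the punctures and on orientation. For doubled ideal triangles, all twelve possibilities are realized by isometries. We may therefore take the gluing maps to be isometries, which gives $M$ a hyperbolic metric of volume $2nv_8$.

To check completeness, cut off every vertex of every octahedron by a horospherical square of the same small side length $\epsilon$. These squares meet each thrice-punctured sphere in its three closed horocycles of length $2\epsilon$, which are matched by any isometry. So the squares fit together into closed horospherical cross sections of the ends of $M$, and the metric is complete.
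\end{proof}

\section{Links with Explicit Volume and Crossing Number}

Fix integers $p\ge2$ and $q\ge1$. In the open solid torus $V_q=(\R/2q\Z)\times\R^2$, with coordinates $(\theta,x,y)$, consider the $p$ \textit{circles}
\[
C_k=\{x=k-\tfrac12,\ y=0\},\qquad 1\le k\le p.
\]
Consider also $q$ \textit{rings} $R_0,\dots,R_{q-1}$, where $R_j$ is the union of the two arcs
\begin{equation}\label{eqn:ring}
\theta=2j\pm\tfrac12\sin(\pi x/p),\qquad y=\pm\sin\pi x,\qquad 0\le x\le p,
\end{equation}
with the same sign taken in both equations.

Regard $y$ as height and project to the $(\theta,x)$-annulus, as on the left of Figure \ref{fig:link}. The rings project to disjoint simple closed curves. Each ring crosses each circle twice, once at height $1$ and once at height $-1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,thick,
  over/.style={preaction={draw,white,line width=5pt}}]
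\foreach \j in {0,2}{
  \foreach \s in {-1,1}{
    \draw plot[domain=0:3,samples=40] ({\j+0.5*(\s)*sin(60*\x)},\x);}}
\foreach \k in {0.5,1.5,2.5}{\draw[over] (-1,\k)--(3,\k);}
\foreach \j in {0,2}{
  \foreach \s/\a/\b in {1/0.3/0.7,-1/1.3/1.7,1/2.3/2.7}{
    \draw[over] plot[domain=\a:\b] ({\j+0.5*(\s)*sin(60*\x)},\x);}}
\node[left] at (-1,0.5) {$C_1$};
\node[left] at (-1,1.5) {$C_2$};
\node[left] at (-1,2.5) {$C_3$};
\node[below] at (0,0) {$R_0$};
\node[below] at (2,0) {$R_1$};
\begin{scope}[shift={(5.5,1.5)}]
\foreach \s in {-1,1}{
  \draw plot[domain=0:3,samples=90] (\x,{(\s)*sin(180*\x)});}
\draw[dashed,thin] (-1,0)--(0.5,0) (2.5,0)--(4,0) (1.5,-1.7)--(1.5,1.7);
\foreach \k in {0.5,1.5,2.5}{\draw[fill=white] (\k,0) circle (2pt);}
\end{scope}
\end{tikzpicture}
\caption{Left: the circles and rings for $p=3$, $q=2$, with the left and right ends identified. Right: their projection to the $(x,y)$-plane. The dashed rays cut the punctured plane into $p-1$ copies of $Q$.}
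\label{fig:link}
\end{figure}

\begin{definition}\label{def:links}
Identify $V_q$ with the complement of an unknot $A\subset S^3$ in the standard way, so that the $C_k$ are concentric circles in the projection plane with axis $A$. Let $J(p,q)$ be the link formed by the circles and rings. The disk $\{\theta=1\}$ spans $A$, meets each circle once, and misses the rings. Let $L(p,q)$ be obtained from $J(p,q)\cup A$ by giving one full twist to the $p$ strands through this disk.
\end{definition}

\begin{proposition}\label{prop:crossing}
The crossing number of $L(p,q)$ is $p(2q+p+1)$.
\end{proposition}

\begin{proof}
Draw $A$ as a loop around the $p$ strands, next to the full twist. In the resulting diagram, each circle crosses each other component exactly twice, once over and once under, and there are no further crossings. The number of pairs of components that cross is $N=pq+\binom p2+p$, and each such pair has linking number $\pm1$. The diagram has $2N=p(2q+p+1)$ crossings, and by \eqref{eqn:lk} no diagram has fewer.
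\end{proof}

\begin{proposition}\label{prop:volume}
The link $L(p,q)$ is hyperbolic, with volume $2q(p-1)v_8$.
\end{proposition}

\begin{proof}
The full twist is a homeomorphism of $V_q=S^3\setminus A$, so the complement of $L(p,q)$ is homeomorphic to $M_q=V_q\setminus J(p,q)$. Reducing $\theta$ modulo $2$ gives a $q$-fold covering $M_q\to M_1$. By Lemma \ref{lem:block}, it is enough to cut $M_1$ into $p-1$ blocks.

We have $M_1=(S^1\times\Sigma)\setminus R_0$, where $\Sigma$ is the $(x,y)$-plane punctured at the points $P_k=(k-\frac12,0)$, $1\le k\le p$. Cut $\Sigma$ along the ray going left from $P_1$, the ray going right from $P_p$, and the two vertical rays from each remaining puncture, as on the right of Figure \ref{fig:link}. This leaves $p-1$ pieces. The $k$th is a quadrilateral with missing corners $P_k,\infty,P_{k+1},\infty$. It has an upper and a lower side at $P_k$, and an upper and a lower side at $P_{k+1}$. (At $P_1$ and $P_p$, these are the two banks of the horizontal cut.)

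The ring $R_0$ projects to the two graphs $y=\pm\sin\pi x$, $0\le x\le p$. In the $k$th piece, one graph runs from the upper side at $P_k$ to the lower side at $P_{k+1}$, and the other joins the remaining pair of opposite sides. They meet only at $(k,0)$. So the piece can be identified with $Q$ in such a way that these arcs become $\alpha$ and $\beta$. By \eqref{eqn:ring}, the part of $R_0$ over the piece consists of a lift of each arc. The lifts are disjoint because $\pm\frac12\sin(\pi k/p)$ are distinct modulo $2$. Hence the part of $M_1$ over each piece is a block.
\end{proof}

\section{The Spectrum of Volume Densities}

The rings account for $2pq$ crossings of $L(p,q)$, and for large $p$ each of these carries volume close to $v_8$. The full twist adds about $p^2$ crossings and no volume. Varying the ratio of $p$ to $q$ now proves Theorem \ref{thm:introvol}.

\begin{theorem}\label{thm:vol}
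The closure of $\mathcal C_{\vol}$ and the set $\Spec_{\vol}$ are both equal to $[0,v_8]$. In particular, each number in $[0,v_8]$ is the limit of the volume densities of a sequence of hyperbolic links.
\end{theorem}

\begin{proof}
Propositions \ref{prop:crossing} and \ref{prop:volume} give
\begin{equation}\label{eqn:density}
d_{\vol}(L(p,q))=\frac{p-1}{p}\cdot\frac{2q}{2q+p+1}\,v_8 .
\end{equation}
For positive integers $a$ and $b$, it follows that
\[
\lim_{n\to\infty}d_{\vol}(L(2an,bn))=\frac{b}{a+b}\,v_8 .
\]
These limits are dense in $[0,v_8]$, and $\mathcal C_{\vol}\subseteq[0,v_8]$ by Theorem \ref{thm:upper}. So the closure of $\mathcal C_{\vol}$ is $[0,v_8]$. Since this interval has no isolated points, each of its points is a limit point of $\mathcal C_{\vol}$.
\end{proof}

\noindent\textit{Remark}: The endpoints are also reached directly. By \eqref{eqn:density}, the sequence $L(n,n^2)$ is geometrically maximal, and the densities of $L(n,1)$ tend to $0$.

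\section{The Spectrum of Determinant Densities}

For Theorem \ref{thm:introdet} we compute the determinant of $J(n,n)$, and then lower its density by a connected sum, as is done in effect in \cite{Burton}. We use two classical facts. The determinant of a link with a connected alternating diagram is the number of spanning trees of its checkerboard graph (see \cite{Thistlethwaite}). By the matrix-tree theorem, this number is the determinant of the graph Laplacian with the row and column of one vertex deleted. The separation of variables below is a standard method for lattice graphs; see \cite{Knuth} for a related count.

\begin{lemma}\label{lem:det}
As $n\to\infty$ through odd integers, $\pi\log\det(J(n,n))=(v_8+o(1))\,n^2$.
\end{lemma}

\begin{proof}
The diagram of $J(n,n)$ given by \eqref{eqn:ring} is connected and alternating. For $0\le k<n$ and $j\in\Z/2n\Z$ with $j\equiv k\pmod 2$, shade the region containing the point $(\theta,x)=(j,k+\frac14)$, and call it $(k,j)$. Since $n$ is odd, the checkerboard shading is completed by the region $*$ containing $\{x>n\}$. The crossings on $C_{k+1}$ join $(k,j)$ to $(k+1,j\pm1)$, where $(n,j\pm1)$ is read as $*$. Thus $(k,j)$ has degree $\delta_k$, where $\delta_0=2$ and $\delta_k=4$ for $k>0$.

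Delete the row and column of $*$ from the Laplacian. By the discrete Fourier transform, the space of functions on the remaining vertices is the direct sum, over $\phi=\pi\ell/n$ with $0\le\ell<n$, of the spaces of functions of the form $g(k)e^{ij\phi}$. On such a summand the matrix acts by
\[
g(k)\ \longmapsto\ \delta_k\,g(k)-2\cos\phi\,\bigl(g(k-1)+g(k+1)\bigr),\qquad g(-1)=g(n)=0.
\]
The leading principal minors of this tridiagonal matrix satisfy $D_0=1$, $D_1=2$, and $D_{k+1}=4D_k-4\cos^2\phi\,D_{k-1}$. Therefore
\[
D_n=\tfrac12\bigl((2+2\sin\phi)^n+(2-2\sin\phi)^n\bigr).
\]
As $0\le\sin\phi\le1$, this lies between $\frac12(2+2\sin\phi)^n$ and $(2+2\sin\phi)^n$. Taking the product over $\phi$, we find
\[
\frac{\pi\log\det(J(n,n))}{n^2}
=\frac\pi n\sum_{\ell=0}^{n-1}\log\Bigl(2+2\sin\frac{\pi\ell}{n}\Bigr)+O(1/n),
\]
which tends to $\int_0^\pi\log(2+2\sin\phi)\,d\phi$.

To evaluate the integral, recall that the Lobachevsky function $\Lambda(t)=-\int_0^t\log|2\sin u|\,du$ is odd and $\pi$-periodic, and that $v_8=8\Lambda(\pi/4)$ \cite[Chapter 7]{ThurstonNotes}. With $u=\phi/2+\pi/4$ we have $2+2\sin\phi=(2\sin u)^2$, so the integral equals
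\[
4\int_{\pi/4}^{3\pi/4}\log(2\sin u)\,du=4\Lambda(\pi/4)-4\Lambda(3\pi/4)=v_8.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:det}
Every point of $[0,v_8]$ lies in $\Spec_{\det}$. In particular, it is the limit of the determinant densities of a sequence of links.
\end{theorem}

\begin{proof}
Fix $r>0$. For odd $n\ge3$, put $m=\lceil rn^2\rceil$, and let $K_n$ be a connected sum of $J(n,n)$ with the $(2,2m)$-torus link. The torus link has determinant $2m$, and determinants multiply under connected sum, so $\det(K_n)=2m\det(J(n,n))$.

The link $K_n$ has a diagram with $2n^2+2m$ crossings. It has $n^2$ pairs of components with linking number $\pm1$ and a further pair with linking number $\pm m$, so this diagram is minimal by \eqref{eqn:lk}. Lemma \ref{lem:det} now gives
\[
d_{\det}(K_n)=\frac{(v_8+o(1))\,n^2+\pi\log(2m)}{n^2+m}\ \longrightarrow\ \frac{v_8}{1+r}.
\]
As $r$ varies, these limits fill $(0,v_8)$. So the closure of the set of determinant densities contains $[0,v_8]$, and every point of that interval is a limit point of the set.
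\end{proof}

\end{document}
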